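\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[An obstruction for Markov chains]
{A differential obstruction to strong shift equivalence
of Bernoulli shifts and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov chains are classified up to measure preserving topological
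conjugacy by strong shift equivalence of matrices of Laurent
polynomials with nonnegative integer coefficients. We show that shift
equivalence fails to classify even the Bernoulli shifts, and that a
single shift equivalence class can contain infinitely many conjugacy
classes. For example, the full $3$-shift carries infinitely many
pairwise nonconjugate Markov measures, each eventually conjugate to the
Bernoulli measure $(8/11,2/11,1/11)$. The same happens for every
irreducible Markov chain whose periodic points miss infinitely many
interior weights. Such chains are dense among the Bernoulli shifts on
$q\geq 3$ symbols, and among the Markov chains on any irreducible graph
with at least two more edges than vertices. The obstruction is obtained
by differentiating a shift equivalence, and it survives products with
full shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

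When is there a topological conjugacy between two shifts of finite type
(SFTs) which carries one given Markov measure to another? Williams
\cite{Wi}, Parry and Williams \cite{PW}, and Parry and Tuncel \cite{PT}
turned this into a question about matrices. A Markov chain is presented
by a matrix of Laurent polynomials with coefficients in $\Z_+$, and two
chains are conjugate exactly when their matrices are strong shift
equivalent (SSE) over the semiring of such polynomials. The weaker and
more tractable relation of shift equivalence (SE) makes the chains
\emph{eventually conjugate}: all their sufficiently large powers are
conjugate. The theory was developed further by Marcus and Tuncel
\cite{MT1,MT2}. With measures as without them, the basic problem is to
understand how SSE refines SE.

Without measures, Kim and Roush \cite{KR1,KR2} showed that the two
relations differ. A recent preprint \cite{D} shows that conjugacy of
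mixing SFTs is nevertheless decidable, and that SE implies SSE over
$\Z_+$ when one of two primitive matrices has size at most two. In
particular, SE classifies full shifts. An earlier theorem of Boyle, Kim
and Roush \cite{BKR} points the same way: over a dense subring
$\mathcal U$ of $\R$, nonnegative matrices with a single nonzero
eigenvalue are SSE over $\mathcal U_+$ once they are SSE over
$\mathcal U$.

For Markov chains, Boyle \cite{B1} showed that SE does not imply SSE.
He placed the reducible counterexample of \cite{KR1} on a face of the
weight-per-symbol polytope of \cite{MT1}. This approach does not reach
the Bernoulli shifts, whose faces are again Bernoulli. These are the
chains presented by $1\times1$ matrices, and the theorems just quoted
suggest that SE should classify them.

We show that it does not, and that it fails by an infinite amount. Each
closed path in the graph of a Markov chain has a length and a weight,
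the sum of the logarithms of its transition probabilities. These pairs
generate a group. We call an element of the group a \emph{gap} if no
closed path realizes it, although some multiple of it is realized by a
closed path through every edge. Our main result, the Gap Theorem
(\ref{gaptheorem}, with Corollary \ref{measures}), applies to any
irreducible Markov chain $(X,\mu)$ with infinitely many gaps. It gives
Markov measures $\mu=\mu_0,\mu_1,\mu_2,\dots$ on the same SFT $X$ such
that
\begin{enumerate}
\item all of the chains $(X,\mu_j)$ are shift equivalent;
\item no two of them are conjugate;
\item no two become conjugate after taking the product with a full
shift carrying its uniform measure.
\end{enumerate}
The Bernoulli shift $(8/11,2/11,1/11)$ has infinitely many gaps
(Example \ref{mainexample}). So does a dense set of Markov chains on
any irreducible graph with at least two more edges than vertices
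(Theorem \ref{density}). In matrix terms, infinitely many matrices are
SE over $\Z_+[x^{\pm1}]$ to the $1\times 1$ matrix $(1+x^2+x^3)$, with
no two SSE even over $\R_+[x^{\pm1}]$. Thus the one eigenvalue theorem
of \cite{BKR} is false for Laurent polynomials ordered by their
coefficients.

The general strategy is that of Kim and Roush \cite{KR2} and Wagoner
\cite{Wa}: find an additive invariant of algebraic equivalences which
must vanish on nonnegative ones when certain periodic points are
absent. Their invariants are torsion. The weights of a Markov chain
supply a derivation $\partial$, and we use the torsion free quantity
$\tr((\partial R)SA^{k-1})$ attached to a factorization $A=RS$. It
requires only that a weight be missing, so it has force on a full
shift. Boyle and Schmieding \cite{BS1,BS2} found infinite refinements
of SE by SSE over other rings, including integral group rings of
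certain finite groups. Those come from the group $NK_1$ of the ring,
which is zero for the rings used here. Our obstruction comes entirely
from positivity. We do not prove that it is the only one, and the
Bernoulli shifts without gaps remain open (Problem \ref{twosymbols}).

The paper is arranged as follows. Section \ref{weightsec} fixes
definitions. In Section \ref{dispsec} we construct the invariant, and
show that its values on the self-equivalences of a matrix lie in a
finitely generated group. In Section \ref{nilsec} we compute it for a
family of nilpotent matrices, and in Section \ref{realsec} we build
these matrices into a given Markov chain. The Gap Theorem is proved in
Section \ref{gapsec} and applied in Section \ref{findsec}. A lemma on
loops in graphs is left to Appendix \ref{loopsec}. For edge shifts,
state splitting and higher block presentations, we refer to \cite{LM}.

\section{Weights and strong shift equivalence}\label{weightsec}

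Throughout, $\Gamma$ is a finitely generated additive subgroup of $\R$.
For a subsemiring $\mathcal S$ of $\C$, we let $\mathcal S[\Gamma]$
denote the semiring of finite formal sums $\sum_{w\in\Gamma}c_wx^w$ with
$c_w\in\mathcal S$.

\begin{definition}
Let $A,B$ be square matrices over a semiring. An \emph{elementary strong
shift equivalence} (ESSE) from $A$ to $B$ is a pair $(R,S)$ of matrices
over the semiring with $A=RS$ and $B=SR$. The matrices are SSE if a
finite chain of ESSEs joins them. A matrix $R$ over the semiring is a
\emph{shift equivalence from $A$ to $B$} if there are $S$ over the
semiring and $\ell\geq1$ with
\[
AR=RB,\qquad BS=SA,\qquad RS=A^\ell,\qquad SR=B^\ell .
\]
\end{definition}

A product of composable shift equivalences is a shift equivalence. In
particular, a chain of ESSEs $(R_i,S_i)$ gives the shift equivalence
$R_1\cdots R_\ell$. Over a commutative semiring contained in a field,
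shift equivalent matrices have the same nonzero spectrum, so
$\tr A^k=\tr B^k$ for all $k\geq1$.

A square matrix $A$ over $\Z_+[\Gamma]$ is the same thing as a directed
graph with edge weights in $\Gamma$: a term $cx^w$ of $A(i,j)$ stands
for $c$ edges of weight $w$ from $i$ to $j$. The weight of a path is the
sum of the weights of its edges. We write $X_A$ for the edge shift. We
call $A$ \emph{irreducible} if its graph is strongly connected and has an
edge.

A Markov chain on an irreducible graph is given by positive transition
probabilities on the edges. We present it by giving each edge the
logarithm of its probability as weight. Conversely, suppose $A$ is
irreducible. Let $\rho$ and $r$ be the Perron value and a right Perron
vector of the real matrix obtained by replacing $x^w$ with $\exp(w)$.
Giving an edge of weight $w$ from $i$ to $j$ the probability
$\exp(w)r_j/(\rho r_i)$ defines a Markov measure $\mu_A$ on $X_A$. The
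number $\rho=\rho(A)$ is an invariant of SE. If $\rho(A)=\rho(B)$, then a
topological conjugacy $X_A\to X_B$ carries $\mu_A$ to $\mu_B$ if and only
if it preserves the weight of every periodic orbit \cite{PT,MT1}.

The next proposition is standard \cite{PT,MT1}, \cite[Sections
5.3--5.4]{B2}. We recall the argument, because it matters to us that
$\Gamma$ need not be enlarged.

\begin{proposition}\label{conjugacy}
Irreducible matrices $A,B$ over $\Z_+[\Gamma]$ are SSE over
$\Z_+[\Gamma]$ if and only if there is a topological conjugacy
$X_A\to X_B$ which preserves the weights of periodic orbits.
\end{proposition}

\begin{proof}
Williams' conjugacy associated to an ESSE preserves these weights. For
the converse, write the conjugacy as a composition of splitting codes
and their inverses \cite[Theorem 7.1.2]{LM}, and transport the weight
function of $A$ to each intermediate SFT. For large $k$, a shift of this
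function is an edge weighting of each $k$-block graph. Consecutive
$k$-block graphs again differ by splittings, and a splitting with
inherited weights is an ESSE over $\Z_+[\Gamma]$. Finally, suppose two
$\Gamma$-valued weightings of an irreducible graph agree on closed
paths. Then they differ by the coboundary of a $\Gamma$-valued function
$h$ on vertices. Their matrices are conjugate by
$\operatorname{diag}(x^{h(i)})$, and hence are ESSE over $\Z_+[\Gamma]$.
\end{proof}

\begin{definition}\label{gapdefn}
Let $A$ be irreducible over $\Z_+[\Gamma]$. The \emph{class} of a path
$c$ is the pair $[c]=(\text{length},\text{weight})$. Let $\Lambda_A$ be
the subgroup of $\Z\times\Gamma$ generated by the classes of closed
paths, and set
\[
\Delta_A=\{y:(0,y)\in\Lambda_A\}.
\]
An element of $\Lambda_A$ is \emph{interior} if some positive integer
multiple of it is the class of a closed path through every edge. A
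\emph{gap} of $A$ is an interior element which is not the class of any
closed path.
\end{definition}

So, if $(n,w)$ is a gap, then $x^w$ does not occur in $\tr A^n$. The
group $\Delta_A$ is the additive form of the ratio group of the chain.
It is zero exactly when all closed paths have the same weight per
symbol. In that case there are only finitely many gaps, because every
large multiple of the period is the length of a closed path.

We will use Euler's theorem in the following form. Suppose positive
integers are assigned to all edges of an irreducible graph, with inflow
equal to outflow at each vertex. Then they are the edge counts of a
closed path, which can be based at any vertex.

\section{The displacement of a shift equivalence}\label{dispsec}

Let $K$ be an algebraic closure of the field of fractions of
$\C[\Gamma]$. The $\C$-linear derivation
\[
\partial x^w=wx^w
\]
extends uniquely to $K$. We apply it to matrices entrywise, and call a
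matrix \emph{constant} if its entries lie in $\C$. In this section we
prove the following.

\begin{theorem}\label{displacement}
To each shift equivalence $R$ over $K$ from a matrix $A$ to a matrix $B$
one can assign a sequence $\omega(R)=(\omega_k(R))_{k\geq1}$ in $K$, with
the following properties.
\begin{enumerate}
\item $\omega(RR')=\omega(R)+\omega(R')$ for composable $R,R'$.
\item If $A=RS$ and $B=SR$, then
$\omega_k(R)=\tr\big((\partial R)SA^{k-1}\big)$.
\item Suppose $R$ is given by a chain of ESSEs over $\R_+[\Gamma]$.
Then $\omega_k(R)\in\R[\Gamma]$, and every monomial occurring in
$\omega_k(R)$ occurs in $\tr A^k$.
\item For each $A$ over $\C[\Gamma]$ there is a finitely generated
additive group $L_A$ of sequences which contains $\omega(R)$ for every
shift equivalence $R$ over $\C[\Gamma]$ from $A$ to $A$.
\end{enumerate}
\end{theorem}

We call $\omega(R)$ the \emph{displacement} of $R$. It depends on $A$ and
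$B$, which will be clear from context.

\begin{proof}
Choose invertible matrices $U,V$ over $K$ with
\[
U^{-1}AU=\hat A\oplus J,\qquad V^{-1}BV=\hat B\oplus J',
\]
where $\hat A,\hat B$ are nonsingular and $J,J'$ are nilpotent and
constant. (Blocks may be empty.) Then $U^{-1}RV$ has the form
$\hat R\oplus R_0$, with $\hat R$ invertible and
$\hat A\hat R=\hat R\hat B$. Define
\begin{equation}\label{omegadefn}
\omega_k(R)=\tr\big((\partial U)U^{-1}A^k\big)
-\tr\big((\partial V)V^{-1}B^k\big)
+\tr\big((\partial\hat R)\hat R^{-1}\hat A^k\big).
\end{equation}

We check that the choices do not matter. Any other choice of $U$ has the
form $U(C\oplus C_0)$, with $C_0^{-1}JC_0$ constant. Differentiating
this constant matrix shows that $(\partial C_0)C_0^{-1}$ commutes with
$J$. Hence $(\partial C_0)C_0^{-1}J^k$ is nilpotent and has trace zero.
The first term of \eqref{omegadefn} therefore increases by
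$\tr((\partial C)C^{-1}\hat A^k)$. The third term decreases by the same
amount, since $\hat R$ and $\hat A$ become $C^{-1}\hat R$ and
$C^{-1}\hat AC$. A change of $V$ is handled in the same way.

(1) Use the same decomposition of $B$ for $R$ and for $R'$. The terms
involving $V$ cancel, and
\[
\tr\big(\partial(\hat R\hat R')(\hat R\hat R')^{-1}\hat A^k\big)
=\tr\big((\partial\hat R)\hat R^{-1}\hat A^k\big)
+\tr\big((\partial\hat R')(\hat R')^{-1}\hat B^k\big).
\]

(2) On the direct sum of the generalized kernels of $A$ and $B$, the
matrix $\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$ is
nilpotent and maps each summand into the other. The kernels of its powers
split along the two summands, so the complements in the usual
construction of a Jordan basis can be chosen to split as well. This
gives a Jordan basis each of whose vectors lies in one summand. We can
therefore choose $U,V$ such that
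\[
R=U(\hat R\oplus R_0)V^{-1},\qquad S=V(\hat S\oplus S_0)U^{-1},
\]
where $R_0,S_0$ are zero-one matrices. Then
\[
\partial R=(\partial U)U^{-1}R-R(\partial V)V^{-1}
+U(\partial\hat R\oplus0)V^{-1}.
\]
Multiply by $SA^{k-1}$ and take the trace. Since $SA^{k-1}R=B^k$ and
$\hat S=\hat R^{-1}\hat A$, the result is \eqref{omegadefn}.

(3) The traces of powers are the same all along the chain, so by (1) it
suffices to consider one ESSE $(R,S)$. Every monomial in an entry of
$\partial R$ occurs in the same entry of $R$, and there is no
cancellation in $\tr(RSA^{k-1})=\tr A^k$. Now apply (2).

(4) Take $V=U$, chosen to make the commuting matrices $\hat A,\hat R$
upper triangular. Then
\begin{equation}\label{loopformula}
\omega_k(R)=\sum_{\lambda\neq0}\lambda^k\,
\frac{\partial d_\lambda(R)}{d_\lambda(R)},
\end{equation}
where $d_\lambda(R)$ is the determinant of $R$ on the generalized
$\lambda$-eigenspace of $A$. Let $\mathcal O\subset K$ be generated over
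$\C[\Gamma]$ by the nonzero eigenvalues of $A$, their inverses, and the
inverses of their nonzero differences. The primary factors of the
characteristic polynomial of $A$ are pairwise comaximal in
$\mathcal O[t]$. So the spectral projections $\Pi_\lambda$ have entries
in $\mathcal O$, and
\[
d_\lambda(R)=\det(I-\Pi_\lambda+\Pi_\lambda R)\in\mathcal O .
\]
The same holds for the matrix $S$ of the shift equivalence, and
$d_\lambda(R)d_\lambda(S)$ is a power of $\lambda$. Thus $d_\lambda(R)$
is a unit of $\mathcal O$.

By a theorem of Rosenlicht \cite{Ro}, if an integral domain $\mathcal O$
is a finitely generated $\C$-algebra, then
$\mathcal O^\times/\C^\times$ is a finitely generated group. For each
$\lambda$, the map $d\mapsto(\lambda^k\partial d/d)_{k\geq1}$ is a
homomorphism on this group. Let $L_A$ be the sum of the images.
\end{proof}

\section{Nilpotent matrices with prescribed displacement}\label{nilsec}

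For a nilpotent matrix $N$ over $K$, choose $U$ with $U^{-1}NU$ constant,
and set
\[
\varphi_k(N)=\tr\big((\partial U)U^{-1}N^k\big).
\]
We saw above that this does not depend on $U$. For a shift equivalence
$R$ between nilpotent matrices $N$ and $N'$, formula \eqref{omegadefn}
reads $\omega(R)=\varphi(N)-\varphi(N')$.

\begin{lemma}\label{rules}
Let $N$ be nilpotent over $K$.
\begin{enumerate}
\item If $N$ is constant, then $\varphi(N)=0$.
\item If $N=TN'T^{-1}$, then
$\varphi_k(N)=\varphi_k(N')+\tr((\partial T)T^{-1}N^k)$.
\item For nonzero $c$ in $K$, we have $\varphi_k(cN)=c^k\varphi_k(N)$.
\item If $B=\left(\begin{smallmatrix}A&*\\0&N\end{smallmatrix}\right)$,
then $R=\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$ is a shift
equivalence from $B$ to $A$, and $\omega(R)=\varphi(N)$.
\item Suppose $N$ has an invariant subspace with a constant basis. Then
$\varphi(N)$ is the sum of the values of $\varphi$ on the restriction and
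on the quotient, each written in a constant basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) are immediate from the definition. For (3), write
$N=UJU^{-1}$ with $J$ in Jordan form. By (2),
$\varphi_k(cN)=\varphi_k(cJ)+c^k\varphi_k(N)$. The matrix $cJ$ is
conjugate to $J$ by a diagonal matrix, and its powers have zero diagonal.
So $\varphi_k(cJ)=0$.

For (4), let $T=I\oplus U$. By Theorem \ref{displacement}(2), applied to
the ESSE $(T,T^{-1}B)$, we have $\omega(T)=\varphi(N)$. The last row of
$T^{-1}BT$ is zero. Deleting that row and the last column is an ESSE
whose first matrix is
$\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$, so its
displacement is zero. Repeat this until only $A$ is left. The product of
the first matrices in the whole chain is $TR=R$.

For (5), make $N$ block triangular by a constant conjugation, and apply
(2) and (4).
\end{proof}

We want a nilpotent matrix for which $\varphi_k$ is nonzero at a small
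value of $k$, although its graph has no short closed paths. Fix integers
$n\geq1$, $m\geq2$ and elements $w,y$ of $\Gamma$, with $y\neq0$. Let $z$
be an indeterminate, and set
\[
Y=x^y,\qquad s=1+z+\dots+z^{2m-1},
\]
\[
D=\begin{pmatrix}Y&0\\0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1-z&z^m\\-z^m&s\end{pmatrix},\qquad
E=DWD^{-1}W^{-1}.
\]
Then $\det W=1$, and multiplying out gives
\begin{equation}\label{Eformula}
I-E=\begin{pmatrix}
(1-Y)z^{2m}&(1-Y)z^m(1-z)\\
(Y^{-1}-1)z^ms&(1-Y^{-1})z^{2m}
\end{pmatrix}.
\end{equation}
Expand each entry as a sum of terms $\pm Y^iz^j$. Here $|i|\leq1$ and
$m\leq j<3m$, and a given pair $(i,j)$ occurs at most four times in all.
The terms of each entry come in pairs with the same $j$ and opposite
signs.

\begin{definition}\label{patterndefn}
A \emph{pattern} with parameters $(n,w,y,m)$ is a weighted graph $H$ of
the following form. It has two vertices $v_1,v_2$. For each term
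$\pm Y^iz^j$ of the $(a,b)$ entry of \eqref{Eformula}, it has a path from
$v_a$ to $v_b$ of class $(jn,jw+iy)$. These paths, the \emph{strands},
have disjoint interiors and make up all of $H$. A strand is positive or
negative according to the sign of its term. The \emph{signed matrix} of
$H$ is its weighted adjacency matrix, with the first edge of each
negative strand counted with coefficient $-1$.
\end{definition}

\begin{lemma}[Pattern Lemma]\label{patternlemma}
The signed matrix $N$ of a pattern is nilpotent. For $1\leq k<mn$,
\[
\varphi_k(N)=
\begin{cases}
ny\,x^{jw}&\text{if } k=jn \text{ for an integer } j,\\
0&\text{if $n$ does not divide $k$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
In this proof matrices act on row vectors. Let $\mathcal V_d$ be the space
of vectors in $K[t]^2$ of degree less than $d$, with basis $t^le_a$.
Suppose $M\in\mathrm{GL}(2,K[t])$ and $M(0)=I$. For
$d\geq\max\{1,\deg M\}$, let $N_M$ be the matrix of the operator
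\[
f\longmapsto\frac{f-f(0)M}{t}
\]
on $\mathcal V_d$. This sends $t^le_a$ to $t^{l-1}e_a$ for $l\geq1$, and
sends $e_a$ to $e_a(I-M)/t$. In terms of the polynomial vector
$g=fM^{-1}$, it is the map $g\mapsto(g-g(0))/t$. So $N_M$ is nilpotent.
By parts (1) and (5) of Lemma \ref{rules}, $\varphi(N_M)$ does not depend
on $d$. Put $z=t^n$ in $W$ and $E$, and let $M=DWD^{-1}$.

\emph{Step 1: the value of $\varphi(N_M)$.}
Let $\tilde D$ be the matrix of $f\mapsto fD$. Then
$N_M=\tilde DN_W\tilde D^{-1}$, and $N_W$ is constant. So
$\varphi_k(N_M)$ is $y$ times the sum of the diagonal entries of $N_W^k$
at the basis vectors $t^le_1$. In the graph of $N_W$, a closed path
through one of these passes through $e_1$. If it also passes through
$e_2$, then its length is at least $2mn$. Otherwise it runs around the
single cycle of length $n$ given by $(I-W)(1,1)=t^n$, whose edges have
coefficient $1$. So for $k<mn$, the value $\varphi_k(N_M)$ is $ny$ if $n$
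divides $k$, and is zero otherwise.

\emph{Step 2: $\varphi(N_E)=\varphi(N_M)$.}
We have $E=MW^{-1}$. Take $d=\deg M$ and $d'=d+\deg W^{-1}$. The map
$f\mapsto fW^{-1}$ embeds $\mathcal V_d$ in $\mathcal V_{d'}$, has a
constant matrix, and intertwines $N_M$ with $N_E$. For
$f\in\mathcal V_{d'}$,
\[
fN_E-fN_{W^{-1}}=\frac{f(0)(I-M)}{t}\,W^{-1}\in\mathcal V_dW^{-1}.
\]
So on the quotient by this subspace, $N_E$ acts as the constant matrix
$N_{W^{-1}}$ does. Lemma \ref{rules}(5) gives the claim.

\emph{Step 3: separating the strands.}
Let $N_0$ be the matrix on the graph of the pattern in which the first
edge of the strand for $\pm Y^iz^j$ has coefficient $\pm Y^i$, and all
other edges have coefficient $1$. Send $v_b$ to $e_b$, and send the
interior vertex lying $l$ steps before the end $v_b$ of a strand to
$t^le_b$. This defines a constant linear map which intertwines $N_0$ with
$N_E$. Its kernel is spanned by differences of interior vertices with the
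same image, and there $N_0$ is constant and nilpotent. Its image is a
coordinate subspace containing $e_1$ and $e_2$, so $N_E$ is constant on
the cokernel. Therefore $N_0$ is nilpotent and
$\varphi(N_0)=\varphi(N_E)$.

\emph{Step 4: restoring the weights.}
Choose $c\in K$ with $c^n=x^w$. The matrices $N$ and $cN_0$ have the same
product of entries along each strand, so they are conjugate by a diagonal
matrix. For $k<mn$ the diagonal of $N^k$ is zero, because every strand
has length at least $mn$. By parts (2) and (3) of Lemma \ref{rules},
$\varphi_k(N)=c^k\varphi_k(N_0)$ for these $k$.
\end{proof}

\begin{remark}
The choice of $E$ comes from a standard construction in algebraic
$K$-theory. Modulo $z^m$, the matrix $W$ is
$\operatorname{diag}(1-z,(1-z)^{-1})$, so $E$ lifts the commutator which
defines the Steinberg symbol $\{Y,1-z\}$.
\end{remark}

\section{From nilpotent matrices to Markov chains}\label{realsec}

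\begin{theorem}[Realization Theorem]\label{realization}
Suppose $A$ is irreducible over $\Z_+[\Gamma]$, $g=(n,w)$ is an interior
element of $\Lambda_A$, $y$ is a nonzero element of $\Delta_A$, and
$k_0\geq1$. Then there are an irreducible matrix $B$ over $\Z_+[\Gamma]$
and a shift equivalence $R$ over $\Z_+[\Gamma]$ from $B$ to $A$ with the
following properties.
\begin{enumerate}
\item For $k\leq k_0$, we have $\omega_k(R)\in\R[\Gamma]$. If $(k,u)$ is
a gap of $A$ with $k\leq k_0$, then the coefficient of $x^u$ in
$\omega_k(R)$ is $ny$ when $(k,u)$ is an integer multiple of $g$, and is
zero otherwise.
\item $X_B$ is topologically conjugate to $X_A$.
\end{enumerate}
\end{theorem}

We will find a pattern inside a presentation of $A$, and replace it with
the double cover prescribed by its signs. Blowing up a subsystem by a
cover which leaves the dimension group unchanged is a device from the
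study of inert actions \cite{KRW}. The room for the pattern is provided
by the next lemma, which is proved in Appendix \ref{loopsec}.

\begin{lemma}[Loop Lemma]\label{looplemma}
Let $A,g,y$ be as in Theorem \ref{realization}. Then some higher block
presentation of $A$ has a vertex $v$ with the following property. For all
large $j$ and for $i\in\{-1,0,1\}$, there are at least four first return
loops at $v$ of class $(jn,jw+iy)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{realization}]
\emph{Finding the pattern.}
Take the presentation and the vertex $v$ of the Loop Lemma. Choose
$m>k_0$ so large that to the terms $\pm Y^iz^j$ of \eqref{Eformula} we
can assign distinct first return loops at $v$, of the classes
$(jn,jw+iy)$. Let $h$ be the greatest length of these loops.

Consider the paths from $v$ which do not meet $v$ in their interior, and
which either have length $h$ or are shorter and end at $v$. Every
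infinite path from $v$ begins with exactly one of them. Delete the edges
leaving $v$, and attach in their place a weighted copy of each of these
paths, with new interior vertices. Discard any vertices lying on no
biinfinite path. The natural map from the new edge shift to the old one
preserves weights. It is a conjugacy, because the lift of an edge is
determined by the $h$ edges on either side of it.

Next, out-split $v$ into two vertices $v_1,v_2$. The loops assigned to
row $2$ of \eqref{Eformula} leave from $v_2$, and everything else leaves
from $v_1$. Each edge into $v$ now has two copies, one into each $v_b$.
Call the resulting irreducible matrix $A'$. For a loop assigned to the
entry $(a,b)$, use the copy of its last edge which ends at $v_b$. These
paths are the strands of a pattern $H$ in the graph of $A'$. Let $N$ be
its signed matrix. By Proposition \ref{conjugacy}, a chain of ESSEs over
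$\Z_+[\Gamma]$ gives a shift equivalence $R'$ from $A'$ to $A$.

\emph{The matrix $B$.}
The graph of $B$ has a vertex $(u,0)$ for each vertex $u$ of $A'$, and a
further vertex $(u,1)$ for each vertex $u$ of $H$. We call the second
coordinate the \emph{sheet}. An edge $e$ of $A'$ from $u$ to $u'$ has one
lift, of the same weight, starting at each vertex $(u,\epsilon)$. The
lift ends at
\[
\begin{cases}
(u',0)&\text{if $e$ is not in $H$,}\\
(u',1-\epsilon)&\text{if $e$ is the first edge of a negative strand,}\\
(u',\epsilon)&\text{otherwise.}
\end{cases}
\]
The graph $H$ is strongly connected and has a negative strand from $v_1$
to $v_1$, so its double cover in $B$ is strongly connected. Each vertex
outside $H$ has only one lift. By lifting paths of $A'$ we see that $B$
is irreducible.

\emph{The shift equivalence.}
Regard column vectors as functions on vertices. Let $P$ be the zero-one
matrix which pulls functions back from $A'$ to $B$, so that $BP=PA'$. For
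$u$ in $H$, let $(Ff)(u)=f(u,1)-f(u,0)$. The lifting rule gives $FB=NF$.
Since $F$ is onto and its kernel is the image of $P$, there is a constant
invertible matrix $T$ with
\[
T^{-1}BT=\begin{pmatrix}A'&*\\0&N\end{pmatrix},\qquad
P=T\begin{pmatrix}I\\0\end{pmatrix}.
\]
By the Pattern Lemma, $N^\ell=0$ for some $\ell$. Then $FB^\ell=0$, which
says that rows $(u,0)$ and $(u,1)$ of $B^\ell$ agree. So $B^\ell=PQ$,
where $Q$ consists of the rows $(u,0)$ of $B^\ell$. As $P$ is injective,
the identities $PQP=P(A')^\ell$ and $PQB=PA'Q$ give $QP=(A')^\ell$ and
$QB=A'Q$. Thus $P$ is a shift equivalence over $\Z_+[\Gamma]$.

Set $R=PR'$. We have $\omega(T)=0$, so Lemma \ref{rules}(4) gives
\[
\omega(R)=\varphi(N)+\omega(R').
\]
By Theorem \ref{displacement}(3), $\omega_k(R')$ lies in $\R[\Gamma]$, and
its coefficients at the gaps of $A$ are zero. Claim (1) now follows from
the Pattern Lemma.

\emph{The topological conjugacy.}
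The strands come in pairs with equal endpoints, equal lengths and
opposite signs. Let $\tau$ be the automorphism of the unweighted graph of
$A'$ which exchanges the strands of each pair, together with the spare
copies of their last edges, and fixes everything else. Define a graph map
$\psi$ from $B$ to $A'$ as follows. On the lifts of strands which start
in sheet $1$, and on their spare last edges, $\psi$ is the projection
followed by $\tau$. Elsewhere it is the projection.

The map $\psi$ is bijective on the edges leaving each vertex, so it maps
$X_B$ onto $X_{A'}$. A path arrives at $v_1$ or $v_2$ in sheet $1$ exactly
when its image under $\psi$ arrives along a negative strand. So the image
of a biinfinite path determines the vertex of that path at every time
when it is not over the interior of a strand. Such times occur with
bounded gaps, and the image then determines the whole path. This proves
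(2).
\end{proof}

\begin{remark}
The projection $X_B\to X_{A'}$ preserves weights, is right resolving, and
is one-to-one over every point which has infinitely many edges outside
$H$ in its past. Thus the new chain is an almost everywhere one-to-one
extension of the old one. The conjugacy $\psi$, on the other hand, does
not preserve weights.
\end{remark}

\section{The Gap Theorem}\label{gapsec}

\begin{theorem}[Gap Theorem]\label{gaptheorem}
Suppose $A$ is irreducible over $\Z_+[\Gamma]$ and has infinitely many
gaps. Then there are irreducible matrices $A=B_0,B_1,B_2,\dots$ over
$\Z_+[\Gamma]$ such that
\begin{enumerate}
\item each $B_j$ is SE to $A$ over $\Z_+[\Gamma]$;
\item each $X_{B_j}$ is topologically conjugate to $X_A$;
\item for $i\neq j$, the matrices $B_i,B_j$ are not SSE over
$\R_+[\Gamma]$.
\end{enumerate}
More generally, this holds if $\Delta_A\neq0$ and the number of gaps
exceeds the rank of $L_A$.
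\end{theorem}

\begin{proof}
Let $r$ be the rank of $L_A$. Fix a nonzero $y$ in $\Delta_A$ and a set
$\mathcal G$ of $r+1$ gaps, of lengths at most $k_0$. Suppose
$f=(f_k)$ is a sequence with $f_1,\dots,f_{k_0}$ in $\R[\Gamma]$. Let
$\ev(f)\in\R^{\mathcal G}$ be the vector whose entry at $(k,u)$ is the
coefficient of $x^u$ in $f_k$. Let $L$ be the group of the vectors
$\ev(f)$, where $f$ ranges over those members of $L_A$ for which $\ev$ is
defined. Then $L$ has rank at most $r$.

For $g\in\mathcal G$, let $\chi_g\in\R^{\mathcal G}$ be the indicator of
the integer multiples of $g$ in $\mathcal G$. Ordering $\mathcal G$ by
length shows that these $r+1$ vectors are linearly independent. So there
is a gap $g=(n,w)$ in $\mathcal G$ such that
\begin{equation}\label{choice}
\Z\,y\chi_g\cap L=\{0\}.
\end{equation}
For $j\geq1$, apply the Realization Theorem to $g$ and $jy$. We obtain a
matrix $B_j$ satisfying (1) and (2), and a shift equivalence $R_j$ over
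$\Z_+[\Gamma]$ from $B_j$ to $A$, with
\[
\ev(\omega(R_j))=jny\,\chi_g .
\]
The formula also holds for $B_0=A$ and $R_0=I$.

Suppose a chain of ESSEs over $\R_+[\Gamma]$ gives a shift equivalence $R$
from $B_i$ to $B_j$. Since $\tr B_i^k=\tr A^k$, Theorem
\ref{displacement}(3) gives $\ev(\omega(R))=0$. Let $Q$ be a shift
equivalence over $\Z_+[\Gamma]$ from $A$ to $B_i$. Both $QRR_j$ and $QR_i$
are shift equivalences from $A$ to $A$. By parts (1) and (4) of Theorem
\ref{displacement},
\[
\omega(R)+\omega(R_j)-\omega(R_i)=\omega(QRR_j)-\omega(QR_i)\in L_A .
\]
Hence $(j-i)ny\,\chi_g\in L$, and \eqref{choice} forces $i=j$.
\end{proof}

Below, a Markov measure may have any finite memory, and a conjugacy of
Markov chains is a topological conjugacy which respects the measures.

\begin{corollary}\label{measures}
Suppose $(X,\mu)$ is an irreducible Markov chain with infinitely many
gaps. Then there are fully supported Markov measures
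$\mu=\mu_0,\mu_1,\mu_2,\dots$ on $X$ such that the chains $(X,\mu_j)$ are
shift equivalent, and hence eventually conjugate, but no two are
conjugate. For each $q\geq2$, their products with the uniform Bernoulli
shift on $q$ symbols are also pairwise nonconjugate.
\end{corollary}

\begin{proof}
Let $A$ present $(X,\mu)$, and let $\Gamma$ be generated by its weights.
Use the conjugacies of the Gap Theorem to move the measures $\mu_{B_j}$
to $X$. All the $B_j$ have $\rho(B_j)=1$. A shift equivalence of lag
$\ell$ gives an ESSE of the $k$th powers for each $k\geq\ell$, so the
chains are eventually conjugate.

For $q\geq1$, the product of $(X,\mu_j)$ with the uniform Bernoulli shift
on $q$ symbols is the chain of the matrix $qB_j$. If two of these
products are conjugate, then $qB_i$ and $qB_j$ are SSE over
$\Z_+[\Gamma]$, by Proposition \ref{conjugacy}. Dividing the first matrix
of each ESSE by $q$ gives an SSE over $\R_+[\Gamma]$ from $B_i$ to $B_j$.
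So $i=j$.
\end{proof}

\section{Finding gaps: Bernoulli shifts and density}\label{findsec}

Gaps are easiest to recognize when the ratio group is cyclic.

\begin{lemma}\label{cyclic}
Suppose $\Delta_A$ is infinite cyclic, $(n,w)\in\Lambda_A$ and $n>0$. If
$w/n$ lies strictly between the weights per symbol of two closed paths,
then $(n,w)$ is interior.
\end{lemma}

\begin{proof}
Here $\Lambda_A$ is a lattice in $\R^2$. Let $c$ be a closed path through
every edge. For one of the two given closed paths $c'$, we can write
$(n,w)=\alpha[c]+\beta[c']$ with rational $\alpha>0$ and $\beta\geq0$.
Clear denominators and apply Euler's theorem.
\end{proof}

\begin{theorem}\label{bernoulli}
Let $0=a_1\leq a_2\leq\dots\leq a_q$ be integers with greatest common
divisor $1$, none equal to $1$. Let $\theta\neq1$ be a positive number.
Then the Gap Theorem applies to the matrix $(x^{a_1}+\dots+x^{a_q})$, and
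Corollary \ref{measures} applies to the Bernoulli shift with
probabilities proportional to $\theta^{a_1},\dots,\theta^{a_q}$.
\end{theorem}

\begin{proof}
For the matrix, $\Lambda_A=\Z^2$. No closed path has weight $1$, and
$0<1/n<a_q$ for all $n\geq1$. By Lemma \ref{cyclic}, every $(n,1)$ is a
gap. The classes for the Bernoulli shift are obtained from those for the
matrix by the injective homomorphism
\[
(n,a)\longmapsto\Big(n,\ a\log\theta-n\log\sum_i\theta^{a_i}\Big),
\]
which carries gaps to gaps.
\end{proof}

\begin{example}\label{mainexample}
The exponents $0,2,3$ with $\theta=1/2$ give the Bernoulli shift
$(8/11,2/11,1/11)$. They also give infinitely many matrices over
$\Z_+[x^{\pm1}]$ whose only nonzero eigenvalue is $1+x^2+x^3$, no two of
which are SSE over $\R_+[x^{\pm1}]$. Being shift equivalent, they are all
SSE over the ring $\Z[x^{\pm1}]$, because $NK_1$ of this regular ring is
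zero \cite{BS2}.
\end{example}

\begin{theorem}\label{density}
Let $G$ be an irreducible graph with at least two more edges than
vertices. Then the Markov chains on $G$ with infinitely many gaps are
dense among all Markov chains on $G$. In particular, for each $q\geq3$,
the conclusion of Corollary \ref{measures} holds for a dense set of
Bernoulli shifts on $q$ symbols.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the edge set. We regard a weighting of the edges as a
linear functional on $\Z^{\mathcal E}$. The vectors with inflow equal to
outflow at each vertex form a group of rank at least $3$, generated by
the edge counts of closed paths. Those with coordinate sum zero form a
direct summand of $\Z^{\mathcal E}$ of rank at least $2$. Let
$\zeta_1,\zeta_2$ be part of a basis of this summand. Choose an integer
weighting $\eta$ with $\eta(\zeta_1)=0$ and $\eta(\zeta_2)=1$.

The chain associated to a real weighting in Section \ref{weightsec}
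depends continuously on the weighting. So it suffices to approximate the
chain of a weighting $b/d$, where $d$ is a positive integer, $b$ is an
integer weighting, $b(\zeta_1)\neq0$, and exactly one simple cycle
$\gamma$ has least $b$-weight per symbol. Such weightings are dense.

Let $M$ be a large positive multiple of $b(\zeta_1)$, and give $G$ the
integer weighting $a=Mb+\eta$. The integers $a(\zeta_1)=Mb(\zeta_1)$ and
$a(\zeta_2)=Mb(\zeta_2)+1$ are relatively prime, so the group $\Delta$
for $a$ is $\Z$. Let $\kappa$ be the $a$-weight per symbol of $\gamma$.
For large $M$, every other simple cycle $c$ satisfies
\[
a(c)-\kappa\cdot\operatorname{length}(c)>1 .
\]
A closed path decomposes into simple cycles, so no closed path has class
$(n,n\kappa+1)$. This pair lies in $\Lambda$ when $n$ is a multiple of
the length of $\gamma$, and by Lemma \ref{cyclic} it is interior when $n$
is also large. So there are infinitely many gaps for $a$.

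As in the proof of Theorem \ref{bernoulli}, rescaling the weights and
normalizing them to transition probabilities carries gaps to gaps.
Finally, $a/(Md)$ tends to $b/d$.
\end{proof}

A Bernoulli shift on two symbols has no gaps, and our obstruction says
nothing about it.

\begin{problem}\label{twosymbols}
Suppose a Markov chain is shift equivalent to a Bernoulli shift on two
symbols, or more generally to a Bernoulli shift without gaps. Must it be
conjugate to that Bernoulli shift, at least after both are multiplied by
a full shift?
\end{problem}

\appendix

\section{First return loops}\label{loopsec}

\begin{proof}[Proof of Lemma \ref{looplemma}]
Fix a vertex $o$. The class of any closed path is a difference of classes
of closed paths at $o$. So we may choose closed paths $c_1,\dots,c_{r-1}$
at $o$ whose classes generate $\Lambda_A$. Since $\Delta_A\neq0$, we may
number them so that $c_1$ and $c_2$ have different weights per symbol.

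Let $c$ be a closed path through every edge whose class is a multiple of
$g$. From a large multiple of the edge counts of $c$, subtract those of
$c_1,\dots,c_{r-1}$. By Euler's theorem, the remainder gives a closed
path $c_r$ at $o$. Thus $[c_1]+\dots+[c_r]=pg$ for some $p\geq1$. Dividing
$j$ by $p$ with remainder, we see that for each fixed $b$ in $\Lambda_A$
we can write
\begin{equation}\label{combination}
jg+b=a_1[c_1]+\dots+a_r[c_r],
\end{equation}
with integers $a_1,\dots,a_r$ which all tend to infinity with $j$. For
large $j$, this is the class of each of the four closed paths
\begin{equation}\label{fourwords}
c_1^{a_1-e}\,c_2^{a_2}\,c_1^{e}\,c_3^{a_3}\cdots c_r^{a_r},
\qquad 0\leq e\leq3 .
\end{equation}
They are distinct, because $c_1$ and $c_2$ are not powers of a common
word, and therefore generate a free monoid.

The number of paths of length $\ell$ which occur inside words of the form
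\eqref{fourwords}, with arbitrary nonnegative exponents, grows at most
polynomially in $\ell$. The graph is not a single cycle, so the number of
all paths grows exponentially. Choose a path $v$, of some length $\ell$,
which occurs in none of these words. Pass to the higher block graph whose
vertices are the paths of length $\ell$. Its edges are the paths of
length $\ell+1$, each weighted by its last edge.

When $a_1$ and $a_r$ are large, the words \eqref{fourwords} have a fixed
prefix $\alpha$ and a fixed suffix $\beta$ of length $\ell$. Each defines
a path from $\alpha$ to $\beta$ in the higher block graph which avoids
$v$. Precede it by a fixed shortest path from $v$ to $\alpha$, and follow
it by a fixed shortest path from $\beta$ to $v$. This gives a first
return loop at $v$, and distinct words give distinct loops. The class of
the loop is the class of the word plus a fixed pair $b_0$. As a
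difference of classes of closed paths, $b_0$ lies in $\Lambda_A$. To
finish, apply \eqref{combination} with $b=(0,iy)-b_0$ for $i=-1,0,1$.
\end{proof}

\begin{thebibliography}{KRW}

\bibitem[B1]{B1}
M. Boyle, \emph{The stochastic shift equivalence conjecture is false},
Contemp. Math. \textbf{135} (1992), 107--110.

\bibitem[B2]{B2}
M. Boyle, \emph{Positive $K$-theory and symbolic dynamics}, Dynamics and
Randomness, Kluwer, 2002, 31--52.

\bibitem[BKR]{BKR}
M. Boyle, K. H. Kim and F. W. Roush, \emph{Path methods for strong shift
equivalence of positive matrices}, Acta Appl. Math. \textbf{126} (2013),
65--115; arXiv:1209.5096.

\bibitem[BS1]{BS1}
M. Boyle and S. Schmieding, \emph{Finite group extensions of shifts of
finite type: $K$-theory, Parry and Liv\v{s}ic}, Ergodic Theory Dynam.
Systems \textbf{37} (2017), 1026--1059.

\bibitem[BS2]{BS2}
M. Boyle and S. Schmieding, \emph{Strong shift equivalence and algebraic
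$K$-theory}, J. Reine Angew. Math. \textbf{752} (2019), 63--104.

\bibitem[D]{D}
\emph{Conjugacy for mixing subshifts of finite type is decidable},
preprint, arXiv:2612.45226.

\bibitem[KR1]{KR1}
K. H. Kim and F. W. Roush, \emph{Williams's conjecture is false for
reducible subshifts}, J. Amer. Math. Soc. \textbf{5} (1992), 213--215.

\bibitem[KR2]{KR2}
K. H. Kim and F. W. Roush, \emph{The Williams conjecture is false for
irreducible subshifts}, Ann. of Math. \textbf{149} (1999), 545--558.

\bibitem[KRW]{KRW}
K. H. Kim, F. W. Roush and J. B. Wagoner, \emph{Characterization of inert
actions on periodic points, Parts I and II}, Forum Math. \textbf{12}
(2000).

\bibitem[LM]{LM}
D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and
coding}, Cambridge University Press, 1995.

\bibitem[MT1]{MT1}
B. Marcus and S. Tuncel, \emph{The weight-per-symbol polytope and
scaffolds of invariants associated with Markov chains}, Ergodic Theory
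Dynam. Systems \textbf{11} (1991), 129--180.

\bibitem[MT2]{MT2}
B. Marcus and S. Tuncel, \emph{Matrices of polynomials, positivity, and
finite equivalence of Markov chains}, J. Amer. Math. Soc. \textbf{6}
(1993), 131--147.

\bibitem[PT]{PT}
W. Parry and S. Tuncel, \emph{On the stochastic and topological structure
of Markov chains}, Bull. London Math. Soc. \textbf{14} (1982), 16--27.

\bibitem[PW]{PW}
W. Parry and R. F. Williams, \emph{Block coding and a zeta function for
finite Markov chains}, Proc. London Math. Soc. \textbf{35} (1977),
483--495.

\bibitem[Ro]{Ro}
M. Rosenlicht, \emph{Some rationality questions on algebraic groups},
Ann. Mat. Pura Appl. \textbf{43} (1957), 25--50.

\bibitem[Wa]{Wa}
J. B. Wagoner, \emph{Strong shift equivalence and $K_2$ of the dual
numbers}, with an appendix by K. H. Kim and F. W. Roush, J. Reine Angew.
Math. \textbf{521} (2000), 119--160.

\bibitem[Wi]{Wi}
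R. F. Williams, \emph{Classification of subshifts of finite type}, Ann.
of Math. \textbf{98} (1973), 120--153; errata, \textbf{99} (1974),
380--381.

\end{thebibliography}

\end{document}
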